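\documentclass[onecolumn,amsmath,amssymb,10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large\bf The Transport of Bose-Einstein Condensates in a Double-Well Trap:\\
Analytic Solution for a Pulsed Coupling and a Small Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transport of a Bose-Einstein condensate between two wells by a coupling
pulse of a large area is solved analytically in the two-mode mean field model.
The interaction is small compared with the peak coupling but is treated to all
orders. An elementary formula for the transferred population is derived, with a
proven error estimate. It covers the Gaussian Landau-Zener (GLZ), Rosen-Zener and
Demkov-Kunike protocols and describes the whole crossover from the Rabi switch to
the adiabatic transfer. For symmetric protocols, the transport is proved to be
exactly complete at an infinite sequence of coupling amplitudes. An arbitrarily
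small nonlinearity can enforce or suppress the transport, and its favorable sign
is opposite to that of the Landau-Zener scheme. In GLZ with the detuning rate
$\alpha$ and pulse width $\Gamma$, the interaction can make the transport
complete at all Rabi phases above the sharp threshold
$|\alpha|\Gamma^2=(\ln 3)/\pi$.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) in a double-well trap is a basic system for
studies of coherent nonlinear tunneling, see the monograph \cite{PS}. It displays
Josephson oscillations and self-trapping \cite{Smerzi,Milburn,Albiez}, nonlinear
Landau-Zener (LZ) transitions \cite{WuNiu,Zobay,Liu,Witthaut,Trimborn,Carles},
and a controlled transport of atoms between the wells \cite{Ye,JPB,NNS,NNS14}.
In the transport problem, all the atoms start in one well and have to end in
the other. The atomic interaction makes this problem nonlinear, so that the exact
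solutions known for two-level systems \cite{LZ,RZ,Demkov,DK} no longer apply.

In this paper we consider the transport by a pulsed coupling. The Gaussian
Landau-Zener (GLZ) protocol, which combines a Gaussian coupling with a linear
detuning, was proposed for BEC in \cite{JPB}. There it was also observed that the
pulse edges can be decisive. The case of an interaction weaker than the coupling
was explored numerically by Nesterenko, Novikov and Suraud \cite{NNS}. They found
a Rabi switch at low detuning rates and a robust transfer at higher rates. The
dependence on the interaction sign was generally faint. They concluded that a weak
nonlinearity is not an efficient means to enforce or suppress the transport.

The analytic theory is developed mainly for a constant coupling. It includes
adiabatic exponents \cite{Liu}, an approximate nonlinear LZ formula
\cite{Witthaut}, and a rigorous scattering theory with an expansion in the
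nonlinearity \cite{Carles}. Slow passages through bifurcations were described by
the first and second Painlev\'e equations \cite{Itin,Tyagi}. For pulses, the closest
work is that of Ye, Fu and Liu \cite{Ye} on the nonlinear Rosen-Zener (RZ)
transition. For a $\sin^2$ pulse, they found numerically that the interaction turns
the Rabi oscillations into rectangular ones. They also derived the probability in the
sudden limit and the oscillation period in the adiabatic limit. The nonlinear
Demkov-Kunike (DK) model was studied in \cite{Feng}, and the chirped Gaussian
pulse without interaction in \cite{Vasilev}. To our knowledge, no formula is
available for the transferred population when the interaction, the detuning and
the switching rate of the coupling are all comparable. This is the region where
the Rabi switch turns into the adiabatic transfer.

Here we derive such a formula, Eq.~(\ref{main}), for pulses of a large area.
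It gives the shape and phase of the Rabi fringes, the worst-case loss, and a sharp
threshold for the interaction-assisted transport. It also shows that the
interaction should be compared with the switching rate at the pulse edges, and not
with the peak coupling. Hence the conclusion of \cite{NNS} on the inefficiency
of a weak nonlinearity does not hold in general.

The derivation rests on the fact that an exponential pulse edge is described
exactly by the third Painlev\'e equation. Asymptotics and connection formulas for
this equation were obtained by the isomonodromy method
\cite{Jimbo,ItsNov,Kitaev}, and we claim no novelty for that method. Its relation
to LZ models was recently exploited in \cite{Sinitsyn}. We derive the one
connection formula that we need directly in the physical variables, and then prove
that it controls the non-integrable GLZ and DK problems.

The protocols are introduced in Sec.~II. The mean field equations are analyzed in
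Sec.~III. The transport formula and its consequences are obtained in Sec.~IV.
Section V contains the conclusions.

\section{Transport protocols}

We use the units of \cite{NNS}, in which the coupling $\Omega(t)$ has the peak
value 1. The interaction enters through $\Lambda=UN/2K$, where $U$ is the atomic
interaction, $N$ the number of atoms, and $K$ the coupling amplitude. Repulsion
corresponds to $\Lambda>0$. The difference of the well depths is $\Delta(t)$.

The pulse area is $A=\int\Omega\,dt$. We define the center $t_c$ of the pulse and
its edge times $t_\pm$ by
\begin{equation}\label{times}
\int_{-\infty}^{t_c}\Omega\,dt=\frac A2,\qquad
\int_{-\infty}^{t_-}\Omega\,dt=\int_{t_+}^{\infty}\Omega\,dt=\frac12 .
\end{equation}
The transport will depend on three edge parameters. These are the detunings
$\delta_-$ and $\delta_+$ at the leading and trailing edges and the nonlinearity
$\lambda$, all measured in units of the switching rate $|\dot\Omega|/\Omega$ at
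the edges.

The GLZ protocol and its edge parameters are
\begin{equation}\label{GLZ}
\Omega=e^{-t^2/2\Gamma^2},\quad \Delta=\alpha t;\qquad
\delta_\pm=\pm\alpha\Gamma^2,\quad \lambda=\Lambda\Gamma/T .
\end{equation}
Here $A=\sqrt{2\pi}\,\Gamma$ and $T=t_+/\Gamma$, so that $T^2\sim2\ln\Gamma$ at
large $\Gamma$. For the DK protocol,
\begin{equation}\label{DKp}
\Omega={\rm sech}\frac t\Gamma,\quad
\Delta=\Delta_0+\Delta_1\tanh\frac t\Gamma;\qquad
\delta_\pm=\Gamma(\Delta_0\pm\Delta_1),\quad \lambda=\Lambda\Gamma ,
\end{equation}
and $A=\pi\Gamma$. The RZ protocol is the case $\Delta_1=0$.

We study the limit $A\to\infty$ with bounded, but otherwise arbitrary,
$\delta_\pm$ and $\lambda$. Then $\Lambda\to0$, so the nonlinearity is small in the
sense of \cite{NNS}. It is convenient to put
\begin{equation}\label{pq}
q_\pm=\frac{\pi\delta_\pm}{2},\qquad p=\frac{\pi\lambda}{2}.
\end{equation}
Without interaction, the known DK probability \cite{DK} reduces in this limit to
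\begin{equation}\label{Plin}
P_0=\frac{\cosh(q_+-q_-)-\cos A}{2\cosh q_+\cosh q_-}.
\end{equation}
Our aim is to extend (\ref{Plin}) to any $p$ and to a class of pulses that includes
GLZ.

\section{Mean field model}

\subsection{Equations of motion}

In the two-mode approximation to the Gross-Pitaevskii equation
\cite{Smerzi,Milburn}, the amplitudes $a$ and $b$ of the two wells obey
\begin{equation}\label{ab}
2i\dot a=(\Delta+\Lambda z)a-\Omega b,\qquad
2i\dot b=-(\Delta+\Lambda z)b-\Omega a ,
\end{equation}
where $|a|^2+|b|^2=1$ and $z=|a|^2-|b|^2$. With $w=x+iy=2a^*b$, the vector
${\bf s}=(x,y,z)$ has unit length and
\begin{equation}\label{bloch}
\dot w=i(\Delta+\Lambda z)w+i\Omega z,\qquad \dot z=-\Omega y .
\end{equation}
The substitution $w=\sqrt{1-z^2}\,e^{2i\theta}$ gives the equations of
\cite{NNS}. The initial condition is $z(-\infty)=1$, and the transferred population
is $P=[1-z(+\infty)]/2$.

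Let $\Omega>0$. We cut the pulse at $t_c$ and use on each half the area $r$ counted
from the outer end. Thus $r=\int_{-\infty}^t\Omega\,dt$ on the leading half,
$r=\int_t^\infty\Omega\,dt$ on the trailing half, and $0<r\le R=A/2$. On the trailing
half we also conjugate $a$ and $b$, which reverses the sign of $y$. Both halves then
obey
\begin{equation}\label{edge}
w'=i\frac hr w+iz,\qquad z'=-y,\qquad
h=\tilde\delta(r)+\tilde\lambda(r)z ,
\end{equation}
where the prime means $d/dr$ and
\begin{equation}\label{f}
f(r)\equiv(\tilde\delta,\tilde\lambda)=\frac r\Omega\,(\Delta,\Lambda).
\end{equation}
For an exponential edge $\Omega\propto e^{-\kappa|t|}$ with a constant detuning,
$f=(\Delta,\Lambda)/\kappa$ is constant.

We admit all pulses whose edges are close to exponential in the following sense.
Put $\ell=1+|\ln r|$ and $f^0=(\delta_\pm,\lambda)$. For some fixed $B$ and
$0<\eta<1$, and for a small $\epsilon$, we require on each half
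\begin{equation}\label{H}
\begin{gathered}
|f^0|\le B,\qquad |f|+|rf'|\le B\ell^3,\qquad R^{-\eta}\le B\epsilon,\\
|f-f^0|+|rf'|\le B\epsilon\,(r^\eta+r^{-\eta}).
\end{gathered}
\end{equation}
These conditions are verified for GLZ and DK in Sec.~IV\,B. Below, the constants
$C$ and those in $O(\cdot)$ depend only on $B$ and $\eta$. The symbol $O^*(\cdot)$
allows in addition a fixed power of $\ell$.

\subsection{Reduction to exponential edges}

Let ${\bf s}^0(r)$ be a reference solution of (\ref{edge}) with $f$ replaced by
$f^0$. On the leading half we fix it by $z^0(0)=1$, and on the trailing half by
${\bf s}^0(1/2)={\bf s}(1/2)$. The limits of $z$ and $z^0$ at $r=0$ exist because
$|z'|\le1$. Put $v=z+iy$. We will show that every solution with a constant $f$ has
the asymptotics
\begin{equation}\label{asym}
x^0=x_\infty+O(1/r),\qquad
v^0=c\,e^{ir}(2r)^{i\lambda x_\infty/2}+O^*(1/r),\qquad |c|^2=1-x_\infty^2 ,
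\end{equation}
and that the actual solution satisfies
\begin{equation}\label{red}
\begin{gathered}
z|_{r=0}=z^0(0)+O(\epsilon),\qquad x(R)=x_\infty+O(\epsilon),\\
v(R)=c\,\exp\Big[iR+\frac i2\,x(R)L(R)\Big]+O(\epsilon).
\end{gathered}
\end{equation}
Here $L(r)=\int_{1/2}^r\tilde\lambda\,dr/r$, so that $L(R)=\Lambda|t_c-t_\pm|$.

Consider first bounded $r$. For $\zeta=|z-z^0|$ and $\omega=|w-w^0|$,
Eq.~(\ref{edge}) gives almost everywhere
\begin{equation}\label{diff}
|\zeta'|\le\omega,\qquad
|\omega'|\le\zeta+\frac{|w^0|}{r}\big(B\zeta+2|f-f^0|\big),
\end{equation}
since the term $ih(w-w^0)/r$ does not change $\omega$.

On the leading half, $|w^0|\le r$, and both $\zeta$ and $\omega$ vanish at $r=0$.
As $r^{-\eta}$ is integrable, the Gronwall inequality gives
${\bf s}-{\bf s}^0=O(\epsilon)$ on any fixed interval $(0,r_1]$. The same argument,
applied to two solutions with the same $f$ and with $B\ell^3$ in place of $B$,
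shows that the solution starting from $z=1$ is unique. It exists as the limit of a
subsequence of the solutions that have $z=1$ at points $r_n\to0$, since all of them
obey $|w|\le r$ for $r\ge r_n$. Compactness and uniqueness also give its continuous
dependence on the parameters of (\ref{GLZ}) and (\ref{DKp}).

On the trailing half we integrate (\ref{diff}) from $r=1/2$ downwards, using
$|w^0|\le1$. Let $\bar\zeta(r)$ be the maximum of $\zeta$ on $[r,1/2]$. Then
\[
\omega\le C(\ell\bar\zeta+\epsilon r^{-\eta}),\qquad
\bar\zeta(r)\le C\epsilon+C\int_r^{1/2}\ell\,\bar\zeta\,dr .
\]
Since $\ell$ is integrable, $\bar\zeta=O(\epsilon)$. This proves the first relation
in (\ref{red}). Integrating upwards, we again get ${\bf s}-{\bf s}^0=O(\epsilon)$
on $[1/2,r_1]$.

At large $r$ we write (\ref{edge}) as $x'=hz'/r$, $v'=iv+ihx/r$ and introduce
\begin{equation}\label{nf}
J=x-\frac1r\Big(\tilde\delta z+\frac{\tilde\lambda}{2}z^2\Big),\qquad
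\hat v=v+\frac xr\Big(\tilde\delta+\frac{\tilde\lambda}{4}v^*\Big).
\end{equation}
Differentiation gives
\begin{equation}\label{nfeq}
J'=\frac{g_1}{r^2},\qquad
\hat v'=i\Big(1+\frac{\tilde\lambda J}{2r}\Big)\hat v+\frac{g_2}{r^2},
\end{equation}
where $g_1$ and $g_2$ are polynomials in ${\bf s}$, $f$, $rf'$ and $1/r$. Put
\[
\Phi=r+\int_{1/2}^r\frac{\tilde\lambda J}{2r}\,dr,\qquad
n=\hat v e^{-i\Phi},\qquad n'=\frac{g_2}{r^2}\,e^{-i\Phi}.
\]
Let $D(r)$ be the maximum of $|J-J^0|+|n-n^0|$ on $[1/2,r]$. By (\ref{H}),
$|\Phi-\Phi^0|\le C(\ell D+\epsilon r^\eta)$. For $r\ge r_1$, with $r_1$ fixed and
large, the change of variables (\ref{nf}) is close to the identity in the Lipschitz
norm. So the same bound holds for $|{\bf s}-{\bf s}^0|$, and therefore
\[
|(J-J^0)'|+|(n-n^0)'|\le O^*(r^{-2})\,(D+\epsilon r^\eta).
\]
Since $\eta<1$ and $D(r_1)=O(\epsilon)$, the Gronwall inequality yields, up to
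$r=R$,
\begin{equation}\label{tail}
D=O(\epsilon),\qquad {\bf s}-{\bf s}^0=O^*(\epsilon r^\eta),\qquad
(J-J^0)'=O^*(\epsilon r^{\eta-2}).
\end{equation}

Finally, integration by parts in $\Phi$ gives
\begin{equation}\label{parts}
\hat v\,e^{-ir-iJL/2}=n\,\exp\Big(-\frac i2\int_{1/2}^rJ'L\,dr\Big).
\end{equation}
For the reference solution, $L^0=\lambda\ln2r$ and $J^0$ converges with the error
$O(1/r)$. The right side of (\ref{parts}) converges with the error $O^*(1/r)$. This
proves (\ref{asym}). By (\ref{tail}) and $L-L^0=O(\epsilon r^\eta)$, the right sides
of (\ref{parts}) for the two solutions differ by $O(\epsilon)$. At $r=R$ one may
replace $J$ and $\hat v$ by $x$ and $v$ with the error $O^*(1/R)=O(\epsilon)$. This
completes the proof of (\ref{red}).

\subsection{Integral of motion for an exponential edge}

Now let $f=(\delta,\lambda)$ be constant. We drop the superscript $0$ and write
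$q=\pi\delta/2$ and $z_0=z|_{r=0}$. The amplitudes obey
\begin{equation}\label{abr}
e_a\equiv ra'+\frac i2(ha-rb)=0,\qquad
e_b\equiv rb'-\frac i2(hb+ra)=0 .
\end{equation}
Eliminating $h$, one finds for $\rho=b/a$ the third Painlev\'e equation
\[
\Big(\frac{r\rho'}{\rho}\Big)'=
\frac{\delta-\lambda-i}{2}\,\rho+\frac{\delta+\lambda+i}{2\rho}
-\frac r4\big(\rho^2-\rho^{-2}\big).
\]
We work directly with (\ref{abr}) and use a Lax pair modeled on that of the massive
Thirring model \cite{KM}.

Let $\lambda\ne0$. Introduce an auxiliary angle $\vartheta$, put
$k=e^{i\vartheta/2}$ and $g=\sqrt{\lambda/8}$ (real or imaginary), and define
\begin{equation}\label{lax}
\begin{gathered}
W=g\begin{pmatrix}0&ak-b/k\\ a^*k-b^*/k&0\end{pmatrix},\\
F=\frac{ir\sin\vartheta-h}{4}\,\sigma_3+\sqrt r\,W,\qquad
G=-\frac{ir\cos\vartheta}{4}\,\sigma_3-2\sqrt r\,\partial_\vartheta W ,
\end{gathered}
\end{equation}
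with $\sigma_3={\rm diag}(1,-1)$. A direct calculation gives
\begin{equation}\label{zc}
r\partial_rF-\partial_\vartheta G+[F,G]=
-\frac r4(h'+\lambda y)\sigma_3+
g\sqrt r\begin{pmatrix}0&e_ak-e_b/k\\ e_a^*k-e_b^*/k&0\end{pmatrix}=0 .
\end{equation}

Let $M(r)$ be the propagator of the linear system
\begin{equation}\label{aux}
\partial_\vartheta\Psi=F\Psi
\end{equation}
from $\vartheta=-\pi/2$ to $3\pi/2$. By (\ref{zc}),
$rM'=G(3\pi/2)M-MG(-\pi/2)$. Since
$G(\vartheta+2\pi)=\sigma_3G(\vartheta)\sigma_3$, this reads
$r(\sigma_3M)'=[G(-\pi/2),\sigma_3M]$. So ${\rm tr}\,\sigma_3M$ is an integral of
motion. At $r\to0$ we have $F\to-(\delta+\lambda z_0)\sigma_3/4$, and hence
\begin{equation}\label{inv}
{\rm tr}\,\sigma_3M(r)=-2\sinh(q+pz_0)\qquad\mbox{for all } r>0 .
\end{equation}

\subsection{Connection formula}

We now evaluate the same trace at $r\to\infty$. In this limit, (\ref{aux})
describes two linear LZ crossings, at $\vartheta=0$ and $\pi$, with an adiabatic
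evolution between them. We cut out the intervals of half-width $\tau_0\sqrt{2/r}$
around the crossings, and let first $r\to\infty$ and then $\tau_0\to\infty$. All the
estimates are uniform in $a$ and $b$.

Outside these intervals we put $\Psi=(1+Y)\tilde\Psi$ with
$Y=2i\sigma_3W/(\sqrt r\sin\vartheta)=O(1/\tau_0)$. Define
\begin{equation}\label{E}
E(\vartheta)=-\frac{ir}{4}\cos\vartheta-\frac{\delta\vartheta}{4}
-i\nu_1\ln\Big|\sin\frac\vartheta2\Big|-i\nu_2\ln\Big|\cos\frac\vartheta2\Big|,
\qquad \nu_{1,2}=\frac{\lambda(1\mp x)}{4}.
\end{equation}
The square $W^2=\lambda(\cos\vartheta-x+iz\sin\vartheta)/8$ is a scalar, and
$\partial_\vartheta E=(ir\sin\vartheta-h)/4-2iW^2/\sin\vartheta$. It follows that
\[
F(1+Y)-\partial_\vartheta Y-(1+Y)\sigma_3\,\partial_\vartheta E=
-\partial_\vartheta Y-\frac h4\sigma_3Y
-\Big(\partial_\vartheta E-\frac{ir}{4}\sin\vartheta\Big)Y\sigma_3 .
\]
The right side is $O(r^{-1/2}\sin^{-2}\vartheta)$, and its integral over the outer
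intervals is $O(1/\tau_0)$. The real part of $E$ is bounded. So the propagator over
an outer interval $[\vartheta_1,\vartheta_2]$ equals
$\exp\{[E(\vartheta_2)-E(\vartheta_1)]\sigma_3\}+O(1/\tau_0)$.

Near the first crossing we put $\vartheta=\tau\sqrt{2/r}$. For $|\tau|\le\tau_0$, up
to terms vanishing as $r\to\infty$, Eq.~(\ref{aux}) becomes
\begin{equation}\label{LZin}
\partial_\tau\Psi=\begin{pmatrix}i\tau/2&\beta_+\\ \beta_-&-i\tau/2\end{pmatrix}\Psi ,
\end{equation}
with $\beta_+=\sqrt2g(a-b)$, $\beta_-=\sqrt2g(a^*-b^*)$, and $\beta_+\beta_-=\nu_1$.
For any real $\nu=\beta_+\beta_-$, the solutions of (\ref{LZin}) behave at
$\tau\to\pm\infty$ as
$\exp[(i\tau^2/4-i\nu\ln|\tau|)\sigma_3]\,C_\pm+O(1/\tau)$. The constant vectors
are related by $C_+=SC_-$, where
\begin{equation}\label{S}
S=\begin{pmatrix}e^{\pi\nu}&\beta_+\gamma(\nu)\\
\beta_-\gamma^*(\nu)&e^{\pi\nu}\end{pmatrix},\qquad
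\gamma(\nu)=\frac{\sqrt{2\pi}\,e^{\pi\nu/2-i\pi/4}}{\Gamma_{\rm E}(1-i\nu)},
\end{equation}
and $\Gamma_{\rm E}$ is the Euler gamma function. This is the usual LZ matrix
\cite{LZ}, written without assuming hermiticity. Its second column follows from the
solution
\[
\Psi=e^{\pi\nu/4}\big(e^{-i\pi/4}\beta_+D_{i\nu-1}(Z),\;D_{i\nu}(Z)\big)^{T},
\qquad Z=-e^{i\pi/4}\tau ,
\]
and the asymptotics of the parabolic cylinder functions at $\arg Z=\pi/4$ and
$-3\pi/4$ \cite{DLMF}. The first column follows by complex conjugation and exchange
of the components.

Near the second crossing we put $\vartheta=\pi+\tau\sqrt{2/r}$. The diagonal terms of
(\ref{LZin}) change sign. The off-diagonal ones become
$\hat\beta_+=i\sqrt2g(a+b)$ and $\hat\beta_-=i\sqrt2g(a^*+b^*)$, with the product
$-\nu_2$. Exchange of the components reduces this case to (\ref{LZin}).

Near the two crossings, (\ref{E}) takes the forms
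$i\tau^2/4-i\nu_1\ln|\tau|+E_1+o(1)$ and $-i\tau^2/4-i\nu_2\ln|\tau|+E_2+o(1)$, where
\[
E_1=-\frac{ir}{4}+\frac{i\nu_1}{2}\ln2r,\qquad
E_2=\frac{ir}{4}-\frac q2+\frac{i\nu_2}{2}\ln2r .
\]
All five partial propagators are bounded. Multiplying them, we get
\[
M=e^{E(3\pi/2)\sigma_3}\,S_2S_1\,e^{-E(-\pi/2)\sigma_3}+o(1),
\]
\[
S_1=\begin{pmatrix}e^{\pi\nu_1}&\beta_+\gamma(\nu_1)e^{-2E_1}\\
\beta_-\gamma^*(\nu_1)e^{2E_1}&e^{\pi\nu_1}\end{pmatrix},\qquad
S_2=\begin{pmatrix}e^{-\pi\nu_2}&\hat\beta_+\gamma^*(-\nu_2)e^{-2E_2}\\
\hat\beta_-\gamma(-\nu_2)e^{2E_2}&e^{-\pi\nu_2}\end{pmatrix}.
\]
Here $E(3\pi/2)-E(-\pi/2)=-q$, $\pi(\nu_1-\nu_2)=-px$,
$\hat\beta_+\beta_-=i\lambda v/4$ and $\hat\beta_-\beta_+=i\lambda v^*/4$. Therefore
\begin{equation}\label{trinf}
-\frac12{\rm tr}\,\sigma_3M=e^{-px}\sinh q+
p\,e^{-px/2}\,{\rm Re}\,\frac{v\,e^{-ir}(2r)^{-i\lambda x/2}}{{\cal G}(x)}+o(1),
\end{equation}
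where
\begin{equation}\label{phi}
{\cal G}(x)=\Gamma_{\rm E}\Big(1+\frac{i\lambda(1-x)}{4}\Big)
\Gamma_{\rm E}\Big(1-\frac{i\lambda(1+x)}{4}\Big)=|{\cal G}(x)|\,e^{i\varphi(x)} .
\end{equation}
We take the continuous branch of $\varphi$ that vanishes at $\lambda=0$.
Equations (\ref{asym}), (\ref{inv}) and (\ref{trinf}) give the exact relation
\begin{equation}\label{conn}
\sinh(q+pz_0)=e^{-px_\infty}\sinh q+
p\,e^{-px_\infty/2}\,{\rm Re}\,\frac{c}{{\cal G}(x_\infty)} .
\end{equation}

If we subtract $\sinh q$ and divide by $p$, both sides of (\ref{conn}) become smooth
at $p=0$. The derivative of the left side with respect to $z_0$ is then at least 1.
So $z_0$ is a Lipschitz function of $x_\infty$ and $c$, uniformly for bounded $p$ and
$q$. In this form the relation holds at $p=0$ as well. Indeed, (\ref{red}) with
$f=(\delta,\lambda)$, $f^0=(\delta,0)$ and $R\to\infty$ shows that $z_0$, $x_\infty$
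and $c$ are continuous at $\lambda=0$. All formulas below are understood at $p=0$ as
limits.

To simplify (\ref{conn}), define $\xi\in[-1,1]$ and $\chi$ by
\begin{equation}\label{xichi}
e^{-px_\infty}=\cosh p-\xi\sinh p,\qquad
c=\sqrt{1-x_\infty^2}\;e^{i\varphi(x_\infty)+i\chi}.
\end{equation}
The identity $|\Gamma_{\rm E}(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ gives
\[
p^2e^{-px_\infty}|c/{\cal G}|^2=2e^{-px_\infty}(\cosh p-\cosh px_\infty)
=(1-\xi^2)\sinh^2p .
\]
So the connection formula becomes
\begin{equation}\label{conn2}
\sinh(q+pz_0)=\sinh q\cosh p+
\sinh p\,\big(\sqrt{1-\xi^2}\cos\chi-\xi\sinh q\big).
\end{equation}

\section{Results and discussions}

\subsection{Transport formula}

On the leading edge, $q=q_-$ and $z_0=1$. The last bracket in (\ref{conn2}) must then
equal $\cosh q_-$. By the Cauchy-Schwarz inequality this is its maximal value, reached
only at $\xi=-\tanh q_-$ and $\chi=0$. Thus one equation fixes both asymptotic
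constants:
\begin{equation}\label{xstar}
x_\infty=x_*\equiv-\frac1p\ln\frac{\cosh(q_-+p)}{\cosh q_-},\qquad
c=\sqrt{1-x_*^2}\;e^{i\varphi(x_*)} .
\end{equation}
Note that $|x_*|<1$. By (\ref{red}), the value of $x$ at the pulse center is
$x_c=x_*+O(\epsilon)$.

At the center, the two halves have the same $x$ and complex conjugate $v$. By
(\ref{red}), the constants of the trailing edge are therefore
$x_\infty=x_*+O(\epsilon)$ and
$c=\sqrt{1-x_*^2}\,e^{i\varphi(x_*)-i\Theta}+O(\epsilon)$, where
\begin{equation}\label{Theta}
\Theta=A+\frac12\Lambda x_c\,(t_+-t_-)+2\varphi(x_*)
\end{equation}
is the nonlinear Rabi phase. We insert $q=q_+$, $\xi=-\tanh q_-$, $\chi=-\Theta$ and
$z_0=1-2P$ into (\ref{conn2}), and use the Lipschitz property of the connection
formula. This gives the main result.

{\it For any pulse that satisfies (\ref{H}), the transferred population is}
\begin{equation}\label{main}
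P=\frac{q_++p}{2p}-\frac1{2p}\,{\rm arsinh}\Big\{\sinh(q_++p)
-\frac{\sinh p}{\cosh q_-}\big[\cosh(q_+-q_-)-\cos\Theta\big]\Big\}+O(\epsilon),
\end{equation}
{\it uniformly for bounded $p$ and $q_\pm$.}

At $p\to0$ we recover (\ref{Plin}). A single edge gives a related result on the
splitting of BEC. Suppose that the condensate starts in the symmetric state $x=1$,
$v=0$, and that the coupling decays as $e^{-\kappa t}$ at a constant detuning. In the
limit where the initial coupling is much larger than $\kappa$, Eqs.~(\ref{inv}) and
(\ref{trinf}) give for the final imbalance $z_f$
\begin{equation}\label{split}
\sinh\frac{\pi(\Delta+\Lambda z_f)}{2\kappa}=
e^{-\pi\Lambda/2\kappa}\sinh\frac{\pi\Delta}{2\kappa}.
\end{equation}
This extends Demkov's formula $z_f=-\tanh(\pi\Delta/2\kappa)$ \cite{Demkov} to any
$\Lambda/\kappa$.

\subsection{DK and GLZ pulses}

For the DK protocol, put $u=r/\Gamma\in(0,\pi/2]$. Then $\Omega=\sin u$ and
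\[
f=\frac{u}{\sin u}\,\big(\Gamma\Delta_0\pm\Gamma\Delta_1\cos u,\;\lambda\big).
\]
Hence $|f-f^0|+|rf'|\le Cu^2$, and (\ref{H}) holds with $\epsilon=\Gamma^{-\eta}$ for
every $\eta<1$. The edge times are $t_\pm=\pm\Gamma\ln\cot(1/4\Gamma)$. Replacing $x_c$
by $x_*$ in (\ref{Theta}) costs $O(\epsilon\ln\Gamma)$, and the logarithm is absorbed
by a change of $\eta$. So (\ref{main}) holds with the error $O(\Gamma^{-\eta})$ for
every $\eta<1$, and with the explicit phase
\begin{equation}\label{ThDK}
\Theta_{\rm DK}=\pi\Gamma+\lambda x_*\ln4\Gamma+2\varphi(x_*).
\end{equation}

For the GLZ protocol, put $u=|t|/\Gamma$ and introduce
\[
m(u)=e^{u^2/2}\int_u^\infty e^{-s^2/2}ds=\int_0^\infty e^{-us-s^2/2}ds .
\]
Then $r/\Omega=\Gamma m$, $r\,d/dr=-m\,d/du$, and
\[
\tilde\delta=\delta_\pm\,u\,m(u),\qquad \tilde\lambda=\lambda\,T\,m(u).
\]
The second integral shows that $m\le1/u$ and $|d^jm/du^j|\le C(1+u)^{-j-1}$ for
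$j=0,1,2$. We also have $um=1+dm/du$, and $um=1-u^{-2}+O(u^{-4})$ at large $u$.
Since $r=1/2$ at $u=T$, the bound $m\le1/u$ implies
\begin{equation}\label{uT}
|T^2-u^2|\le2|\ln2r|,\qquad \frac{T}{1+u}\le C\ell^{1/2}.
\end{equation}
It follows that
\[
|r\tilde\lambda'|\le\frac{CT}{(1+u)^3}\le\frac{C\ell^{3/2}}{T^2},\qquad
|r\tilde\delta'|\le\frac{C}{(1+u)^4}\le\frac{C\ell^2}{T^4}.
\]
At $r=1/2$ we have $f-f^0=O(T^{-2})$, so integration gives
$|f-f^0|\le C\ell^3/T^2$. Thus (\ref{H}) holds with $\epsilon=T^{-2}$ and, say,
$\eta=1/2$. Formula (\ref{main}) is valid for GLZ with the error $O(1/\ln\Gamma)$.

The GLZ phase needs more care. It contains the term $\lambda T^2x_c$, so the
correction of order $T^{-2}$ to $x_c$ produces a finite shift. Let $\delta_\pm$ and
$\lambda$ be fixed. At fixed $r$, Eq.~(\ref{uT}) gives $u/T\to1$. Hence
$T^2r\tilde\lambda'\to\lambda$ and, on the leading half,
\[
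T^2(f-f^0)\to\big(-\delta_-,\;\lambda(\ln2r-1)\big).
\]
This convergence is dominated by $C\ell^3$. The difference of the two solutions obeys
\[
(w-w^0)'=i\frac{h^0}{r}(w-w^0)+i(h-h^0)\frac wr+i(z-z^0),\qquad |w|\le r .
\]
Dominated convergence and the Gronwall inequality then show that
$T^2({\bf s}-{\bf s}^0)$ tends, at each $r$, to the solution
${\bf s}^1=(x^1,y^1,z^1)$ of the linear problem
\begin{equation}\label{var}
\begin{gathered}
(w^1)'=i\frac{h^0}{r}w^1+iz^1+
i\frac{w^0}{r}\big[\lambda z^1-\delta_-+\lambda(\ln2r-1)z^0\big],\\
(z^1)'=-y^1,\qquad w^1=x^1+iy^1,\qquad {\bf s}^1(0)=0 .
\end{gathered}
\end{equation}
By (\ref{nf}) and (\ref{tail}), for $r\ge r_1$,
\[
T^2(x_c-x_*)=T^2[x(r)-x^0(r)]+O^*(r^{\eta-1})+o(1),\qquad \Gamma\to\infty .
\]
Letting $\Gamma\to\infty$ and then $r\to\infty$, we see that
$X=\lim_{r\to\infty}x^1(r)$ exists and that $T^2(x_c-x_*)\to X$. Therefore
\begin{equation}\label{ThGLZ}
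\Theta_{\rm GLZ}=\sqrt{2\pi}\,\Gamma+\lambda T^2x_*+2\varphi(x_*)+\lambda X+o(1).
\end{equation}
The constant $X$ depends only on $\delta_-$ and $\lambda$, and we have no closed form
for it. It only shifts the fringes and does not enter the results below.

\subsection{Exactly complete transport}

From now on we consider symmetric protocols, with an even $\Omega(t)$ and an odd
$\Delta(t)$. These are GLZ and DK with $\Delta_0=0$. For them $q_\pm=\pm q$, and in GLZ
$q=\pi\alpha\Gamma^2/2$. In the limit $A\to\infty$, Eq.~(\ref{main}) gives for the
loss $Q=1-P$
\begin{equation}\label{sym}
\sinh(q-p+2pQ)=\sinh(q-p)+\frac{2\sinh p}{\cosh q}\cos^2\frac\Theta2 .
\end{equation}
Thus the loss vanishes at $\Theta=(2j+1)\pi$, with an integer $j$, for any interaction.

These zeros survive exactly at a finite area. Indeed, Eqs.~(\ref{bloch}) are now
invariant under $t\to-t$, $(x,y,z)\to(x,y,-z)$. If $z$ vanishes at $t=0$, uniqueness
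gives $z(t)=-z(-t)$, and so $P=1$. By (\ref{red}) and (\ref{xstar}),
\begin{equation}\label{zcenter}
z|_{t=0}=\sqrt{1-x_*^2}\,\cos\frac\Theta2+O(\epsilon).
\end{equation}
Let $\Gamma\to\infty$ along any continuous path with bounded $p$ and $q$. The square
root stays away from zero, while $\Theta=A+O(\ln A)$ is continuous and tends to
infinity. So for every large $j$, the continuous function (\ref{zcenter}) changes sign
between $\Theta=2\pi j$ and $\Theta=2\pi(j+1)$. Hence
\begin{equation}\label{quant}
P=1\quad\mbox{exactly, at a point with}\quad \Theta=(2j+1)\pi+O(\epsilon).
\end{equation}

In particular, fix the interaction, the detuning rate and the pulse duration in
laboratory units, and raise the amplitude $K$. Then $\Gamma\propto K$, while
$\alpha\Gamma^2$ and $\Lambda\Gamma$ stay constant, so $p$ and $q$ are bounded. Thus,
{\it for any interaction, detuning rate and pulse duration, the GLZ transport is
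exactly complete at an infinite sequence of coupling amplitudes.}

\subsection{Asymmetry and the threshold of robust transport}

Equation (\ref{sym}) can be rewritten as
\begin{equation}\label{sym2}
\frac{\sinh pQ}{\sinh p}\;\frac{\cosh[q-p(1-Q)]}{\cosh q}
=\frac{\cos^2(\Theta/2)}{\cosh^2q}.
\end{equation}
The right side is the loss of the ideal BEC at the same phase. The left side
increases from 0 to 1 on $0\le Q\le1$, since its derivative is
$p\cosh(q-p+2pQ)/(\sinh p\cosh q)>0$. Hence the loss is largest at
$\cos^2(\Theta/2)=1$. At fixed $p$ and $q$, the phase passes through all values
modulo $2\pi$ infinitely often, so that
\begin{equation}\label{Qmax}
Q_{\max}\equiv\limsup_{\Gamma\to\infty}(1-P)=
\frac{p-q}{2p}+\frac1{2p}\,{\rm arsinh}
\Big[\sinh(q-p)+\frac{2\sinh p}{\cosh q}\Big].
\end{equation}
This formula describes the crossover found numerically in \cite{NNS}. At $q=0$ we
have $Q_{\max}=1$, and the transport is a Rabi switch that requires a proper timing.
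At $|q|\gg1+|p|$ the worst-case loss is exponentially small,
\begin{equation}\label{adiab}
Q_{\max}\simeq4e^{-2|q|}\;\frac{\sinh p}{p}\;e^{p\,{\rm sgn}\,q},
\end{equation}
and the timing is irrelevant.

The sign of the interaction enters the left side of (\ref{sym2}) only through the
factor $\cosh[q-p(1-Q)]$, which is larger when $pq<0$. So at given $|p|>0$, $q\ne0$
and $\Theta$, a nonzero loss is always smaller for $pq<0$, that is, for
$\alpha\Lambda<0$. For example, at $\alpha\Gamma^2=1$, Eq.~(\ref{Qmax}) gives
$Q_{\max}\approx0.055$, $0.16$ and $0.44$ for $\lambda=-1$, $0$ and $1$. In the LZ
scheme with a constant coupling, the favorable sign is the opposite one,
$\alpha\Lambda>0$ \cite{Zobay,Trimborn}. The reason for the reversal is that the
transitions now occur at the pulse edges. For $\alpha\Lambda<0$, the mean field moves
the effective detuning $\Delta+\Lambda z$ away from the resonance at both edges.

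Finally, let $|p|$ grow after the limit $A\to\infty$ has been taken. Equation
(\ref{sym}) is invariant under $(p,q)\to(-p,-q)$, so it suffices to take $p=-\mu$ with
$\mu\to+\infty$ and $q$ of either sign. Then
\[
\sinh(q+\mu-2\mu Q)=\frac{\Sigma}{2}\,e^{q+\mu}+O(e^{-\mu}),\qquad
\Sigma=1-\frac{4\cos^2(\Theta/2)}{1+e^{2q}} .
\]
At fixed $q$ and $\Theta$ this gives, up to exponentially small terms,
\begin{equation}\label{rect}
Q=-\frac{\ln\Sigma}{2\mu}\quad(\Sigma>0),\qquad
Q=1+\frac{2q+\ln|\Sigma|}{2\mu}\quad(\Sigma<0),
\end{equation}
while $Q\to1/2$ at $\Sigma=0$. So the fringes become rectangular. The transport is
complete when $\cos^2(\Theta/2)<(1+e^{2q})/4$ and is blocked when the opposite
inequality holds. At zero detuning, the whole passage from sinusoidal to rectangular
fringes is described by
\begin{equation}\label{RZ}
\sinh[p(1-2P)]=\sinh p\,\cos\Theta .
\end{equation}
For the present class of pulses, this is an analytic form of the effect observed in
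\cite{Ye}.

The quantity $\Sigma$ is positive at all phases if and only if $e^{2q}>3$. For GLZ,
the transport therefore has a sharp threshold:
\begin{equation}\label{thr}
\lim_{|\lambda|\to\infty}Q_{\max}=
\begin{cases}
0,& \alpha\Lambda<0\ \mbox{ and }\ |\alpha|\Gamma^2>(\ln3)/\pi,\\
1/2,& \alpha\Lambda<0\ \mbox{ and }\ |\alpha|\Gamma^2=(\ln3)/\pi,\\
1,& \mbox{otherwise}.
\end{cases}
\end{equation}
The same holds for DK with $\Gamma\Delta_1$ in place of $\alpha\Gamma^2$. Just above
the threshold, the ideal BEC leaves up to $1/\cosh^2q\approx3/4$ of the atoms in the
initial well. An interaction of the favorable sign makes this loss arbitrarily small
at all phases. An interaction of the opposite sign creates windows of total blocking
at any fixed $\alpha\Gamma^2$, even where the ideal BEC is transported almost
perfectly. Both effects occur at an arbitrarily small $\Lambda=\lambda T/\Gamma$.

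\section{Conclusions}

The transport of BEC in a double-well trap by a coupling pulse of a large area was
solved for the GLZ, RZ and DK protocols. The solution (\ref{main}) contains all orders
of the interaction and joins the Rabi switch and the adiabatic transfer in one
elementary expression. For symmetric protocols, the transport is exactly complete at
an infinite sequence of coupling amplitudes.

The effect of the interaction is determined by its ratio to the switching rate at the
pulse edges. So even a nonlinearity much weaker than the peak coupling can enforce or
suppress the transport. Its favorable sign is opposite to that of the LZ scheme.
Above the threshold $|\alpha|\Gamma^2=(\ln3)/\pi$, it can remove the sensitivity of the
GLZ transport to the Rabi phase.

The results refer to the two-mode mean field model. The transport formula is
asymptotic in the pulse area, and the limit (\ref{thr}) is taken after $A\to\infty$.
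The error bound is almost $1/A$ for the RZ and DK pulses, but only $1/\ln A$ for the
Gaussian one. Pulses with exponential edges are thus the most suitable for a
quantitative test.

\end{document}
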